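\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Semigroup graded simple algebras]{Semigroup graded simple algebras: classification and exact asymptotics of codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite dimensional graded-simple associative algebras over an arbitrary field, graded by an arbitrary semigroup. This solves the classification problem posed by Gordienko, Janssens and Jespers. Over an algebraically closed field of characteristic $0$ we prove that the graded codimensions of every such algebra satisfy $c_n^{\gr}(A)\sim Cn^td^n$, and we give closed formulas for $d$ and $t$ in terms of a convex polygon attached to $A$. The numbers $d$ that occur are exactly the squares of sums of square roots of positive integers. The asymptotic formula, with a periodic constant, is shown to hold for every finite dimensional simple algebra, associative or not, with or without operators.
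\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $F$ of characteristic $0$. Its $n$th codimension $c_n(A)$ is the dimension of the space of $n$-linear maps $A^n\to A$ that are given by polynomials. For associative PI-algebras, Giambruno and Zaicev~\cite{GZ99} proved that $\lim\sqrt[n]{c_n(A)}$ exists and is an integer. Regev conjectured the much more precise formula
\begin{equation}\label{EqRegev}
c_n(A)\sim Cn^td^n,\qquad C>0,\quad t\in\tfrac12\mathbb Z.
\end{equation}
He proved it for $M_k(F)$, where $d=k^2$ and $t=(1-k^2)/2$~\cite{Regev}. Berele and Regev~\cite{Berele, BR} proved it for unital algebras.

The same questions arise for the graded codimensions $c_n^{\gr}(A)$ of a graded algebra. For gradings by a finite group, the finite dimensional graded-simple algebras were classified by Bahturin, Sehgal and Zaicev~\cite{BSZ}. Karasik and Shpigelman~\cite{KS} proved~\eqref{EqRegev} for them, with $d=\dim A$ and $t=(1-\dim A^{(e)})/2$; see also~\cite{Shpigelman}.

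Gordienko~\cite{G15} discovered that for semigroup gradings the exponent need not be an integer. Gordienko, Janssens and Jespers~\cite{GJJ} then took up two problems: to classify the graded-simple algebras, and to determine the growth of their graded codimensions. They solved the first for finite semigroups whose maximal subgroups are trivial. For the second they found an upper bound, and they computed the exponent when the semigroup is a right zero band and $A/J(A)\cong M_2(F)$. The exponent is known to exist for all finite dimensional simple and graded-simple algebras~\cite{GZ12, G18}, but those proofs do not give its value.

In this paper we solve both problems for all semigroups. The first answer contains the Wedderburn--Artin theorem for finite dimensional algebras and its group graded version. The terms are defined in Section~\ref{SectionStructure}.

\begin{theorem}\label{TheoremA}
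Let $S$ be any semigroup and let $F$ be any field. The finite dimensional $S$-graded-simple associative algebras are precisely the algebras $X\otimes_DY$ with multiplication
$$(x\otimes y)(x'\otimes y')=x\langle y,x'\rangle\otimes y',$$
where $(D,X,Y)$ is a graded dual pair at an idempotent of $S$. Two such algebras are isomorphic as graded algebras if and only if their dual pairs are isomorphic up to a shift.
\end{theorem}

Here $D$ is a division algebra graded by a subgroup of $S$. Consider all graded submodules $X'\subseteq X$ and $Y'\subseteq Y$ with $\langle Y',X'\rangle=0$. The convex hull of the points $(\rk_DX',\rk_DY')$ is bounded by the coordinate axes and a concave polygonal line, the \emph{polygon} of $A$. Let $(a_j,-b_j)$, $1\leqslant j\leqslant k$, be its edges. Each edge carries a subquotient of the pairing (Section~\ref{SectionPolygon}). Let $\delta_j$ be the dimension of the automorphism group of this subquotient.

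\begin{theorem}\label{TheoremB}
Let $A=X\otimes_DY$ be a finite dimensional semigroup graded-simple associative algebra over an algebraically closed field of characteristic $0$. Then $c_n^{\gr}(A)\sim Cn^td^n$ for some $C>0$, where
$$d=\dim D\cdot\Bigl(\sqrt{a_1b_1}+\dots+\sqrt{a_kb_k}\Bigr)^2,\qquad t=\frac{1-\delta_1-\dots-\delta_k}{2}.$$
\end{theorem}

The existence of exact asymptotics does not depend on associativity. A grading is a special case of an algebra $H$ of operators on $A$, and $H=F$ gives the ordinary codimensions.

\begin{theorem}\label{TheoremC}
Let $A$ be a finite dimensional, not necessarily associative, algebra over an algebraically closed field of characteristic $0$. Let $H\subseteq\End_F(A)$ be a unital subalgebra such that $A$ is $H$-simple. Then
$$c_n^H(A)\sim C_nn^td^n$$
for some $d\geqslant1$, some $t\in\frac12\mathbb Z$ and some periodic sequence of positive numbers $C_n$.
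\end{theorem}

This includes the simple Lie superalgebras and the simple algebras with fractional exponent, such as the one in~\cite{ZR}. We do not compute the constants $C$ and $C_n$, and we make no claim about algebras that are not simple.

Several ideas come from earlier work. The proof of Theorem~\ref{TheoremA} follows the pattern of the classical proofs of the theorems of Wedderburn and Rees. The absorption of traces by alternating polynomials is due to Razmyslov and Zubrilin~\cite{Razmyslov, Zubrilin}; see~\cite{Procesi15} for the finite modules it produces in the associative case. Gaussian sums over cocharacters go back to~\cite{Regev, BR}. Bounding an exponent by a weighted flag is the method of~\cite{G15, GJJ}. What we add is the identification of the optimal flag, the proof that it determines both $d$ and $t$, and the observation that trace absorption applies to all of the dominant part of the cocharacter even when $d<\dim A$.

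The paper is organized as follows. Theorem~\ref{TheoremA} is proved in Section~\ref{SectionStructure}, and the polygon is constructed in Section~\ref{SectionPolygon}. Section~\ref{SectionCodim} introduces codimensions and outlines the remaining proofs. Sections~\ref{SectionTraces} and~\ref{SectionSums} prove Theorem~\ref{TheoremC}. Sections~\ref{SectionFiltration} and~\ref{SectionFormula} prove Theorem~\ref{TheoremB}. Section~\ref{SectionExamples} contains examples.

All algebras are finite dimensional unless they consist of polynomials, and they need not have a unit. From Section~\ref{SectionPolygon} on, $F$ is algebraically closed of characteristic $0$. We write $\mathbb Z_+$ and $\mathbb R_+$ for the nonnegative integers and reals, and $|x|$ for the sum of the coordinates of a vector $x$.

\section{Graded-simple algebras}\label{SectionStructure}

Let $S$ be a semigroup. An associative algebra $A=\bigoplus_{s\in S}A^{(s)}$ with $A^{(s)}A^{(r)}\subseteq A^{(sr)}$ is \emph{graded-simple} if $A^2\ne0$ and its only graded ideals are $0$ and $A$.

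Fix an idempotent $\varepsilon\in S$. Let $G$ be the group of units of the monoid $\varepsilon S\varepsilon$, and consider the Green classes
$$S_l=\{s\in S\mid s\varepsilon=s,\ \varepsilon\in Ss\},\qquad S_r=\{r\in S\mid \varepsilon r=r,\ \varepsilon\in rS\}.$$
An element of $S_l$ can be cancelled on the left in products with elements of $\varepsilon S$, and symmetrically for $S_r$. Hence $G$ acts freely on $S_l$ from the right and on $S_r$ from the left. Moreover, for $s,s'\in S_l$ and $r,r'\in S_r$,
\begin{equation}\label{EqGreen}
sr=s'r'\quad\Longrightarrow\quad s'=sg,\quad r'=g^{-1}r\quad\text{for some }g\in G.
\end{equation}
Indeed, multiplying by right inverses of $r$ and $r'$ gives $s=s'g'$ and $s'=sg$ with $g,g'\in\varepsilon S\varepsilon$. Cancelling gives $gg'=g'g=\varepsilon$ and $r=gr'$.

\begin{definition}
A \emph{graded dual pair} $(D,X,Y)$ at $\varepsilon$ consists of the following finite dimensional data:
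\begin{enumerate}
\item a $G$-graded division algebra $D$, i.e.\ a unital $G$-graded algebra whose nonzero homogeneous elements are invertible;
\item a nonzero right $D$-module $X=\bigoplus_{s\in S_l}X^{(s)}$ with $X^{(s)}D^{(g)}\subseteq X^{(sg)}$;
\item a nonzero left $D$-module $Y=\bigoplus_{r\in S_r}Y^{(r)}$ with $D^{(g)}Y^{(r)}\subseteq Y^{(gr)}$;
\item a $D$-bimodule pairing $\langle\,,\rangle\colon Y\times X\to D$ with $\langle Y^{(r)},X^{(s)}\rangle\subseteq D^{(rs)}$, where $D^{(u)}=0$ for $u\notin G$.
\end{enumerate}
We require that no nonzero \emph{homogeneous} element of $X$ is orthogonal to $Y$, and that no nonzero homogeneous element of $Y$ is orthogonal to $X$.
\end{definition}

The space $X\otimes_DY$ is graded by $\deg(x\otimes y)=\deg x\,\deg y$. The product in Theorem~\ref{TheoremA} makes it an $S$-graded associative algebra, which acts on $X$ from the left and on $Y$ from the right. In bases it is a Munn matrix algebra over $D$ whose sandwich matrix is the matrix of the pairing.

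For a $G$-orbit $i\subseteq S_l$ put $X_i=\bigoplus_{s\in i}X^{(s)}$, and define $Y_\lambda$ for an orbit $\lambda\subseteq S_r$ in the same way. After a choice of base points these are $G$-graded $D$-modules. So they have homogeneous bases, and linear algebra over graded division algebras applies to them. By~\eqref{EqGreen}, every homogeneous component of $X\otimes_DY$ lies in a single $X_i\otimes_DY_\lambda$.

\begin{lemma}\label{LemmaConstruction}
The algebra $X\otimes_DY$ is graded-simple.
\end{lemma}
\begin{proof}
A homogeneous element of $Y$ defines a homogeneous functional $X_i\to D$. These functionals span a graded submodule of the dual module that annihilates no nonzero homogeneous element. Hence they span the whole dual module. The same holds for $Y_\lambda$.

Let $a\ne0$ be homogeneous. Write $a=\sum_\nu x_\nu\otimes y_\nu$ with $D$-independent homogeneous $x_\nu\in X_i$ and nonzero homogeneous $y_\nu\in Y_\lambda$. Choose $y\in Y$ with $\langle y,x_1\rangle=1$ and $\langle y,x_\nu\rangle=0$ for $\nu>1$. Choose $x\in X$ with $\langle y_1,x\rangle=1$. Then $(x'\otimes y)\,a\,(x\otimes y')=x'\otimes y'$ for all $x'$ and $y'$.
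\end{proof}

\begin{lemma}\label{LemmaIdempotent}
A non-nilpotent $S$-graded algebra contains a nonzero homogeneous idempotent.
\end{lemma}
\begin{proof}
A finite dimensional algebra spanned by nilpotent elements is nilpotent. So there is a homogeneous element that is not nilpotent. Its powers have only finitely many degrees, so one of them has an idempotent degree $\varepsilon$. The subalgebra $A^{(\varepsilon)}$ is then not nil, and it contains a nonzero idempotent.
\end{proof}

\begin{theorem}\label{TheoremStructure}
Every $S$-graded-simple algebra $A$ is isomorphic, as a graded algebra, to $X\otimes_DY$ for some graded dual pair.
\end{theorem}
\begin{proof}
We have $A^2=A$, and therefore $AaA=A$ for every homogeneous $a\ne0$. By Lemma~\ref{LemmaIdempotent} we can choose a homogeneous idempotent $e\ne0$ with $\dim eAe$ minimal. Put
$$\varepsilon=\deg e,\qquad D=eAe,\qquad X=Ae,\qquad Y=eA.$$
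These are graded subspaces, and the degrees occurring in $D$ lie in $\varepsilon S\varepsilon$.

Let $0\ne a\in D^{(g)}$. Since $DaD=eAaAe=D$, the graded left ideal $Da$ is not nilpotent. So it contains a homogeneous idempotent $f\ne0$. By minimality $fAf=eAe$, whence $f=e$. Thus $a$ has a left inverse and is invertible in $D$. Taking the components of degree $\varepsilon$ in $a^{-1}a=aa^{-1}=e$, we see that $g$ has a left and a right inverse in $\varepsilon S\varepsilon$. Hence $g\in G$, and $D$ is a $G$-graded division algebra.

Let $0\ne x\in X^{(s)}$. Then $s\varepsilon=s$. Since $e\in AxA$, we have $yx\ne0$ for some homogeneous $y\in Y$. So $(\deg y)s\in G$ and $s\in S_l$. The same argument applies to $Y$. Therefore $(D,X,Y)$ with $\langle y,x\rangle=yx$ is a graded dual pair. Multiplication gives a graded homomorphism $X\otimes_DY\to AeA=A$. It is injective by Lemma~\ref{LemmaConstruction}.
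\end{proof}

Let $(D,X,Y)$ and $(D',X',Y')$ be graded dual pairs at $\varepsilon$ and $\varepsilon'$. An \emph{isomorphism up to a shift} consists of elements $u\in\varepsilon S\varepsilon'$ and $v\in\varepsilon'S\varepsilon$ with $uv=\varepsilon$ and $vu=\varepsilon'$, together with linear bijections
$$\psi\colon D\to D',\qquad \xi\colon X\to X',\qquad \eta\colon Y\to Y'.$$
These must respect the product of $D$, the module structures and the pairing, and must send the degrees $g$, $s$, $r$ to $vgu$, $su$, $vr$ respectively.

\begin{theorem}\label{TheoremIso}
The graded isomorphisms $X\otimes_DY\to X'\otimes_{D'}Y'$ are exactly the maps $\xi\otimes\eta$ that come from isomorphisms up to a shift.
\end{theorem}
\begin{proof}
The maps $\xi\otimes\eta$ are graded isomorphisms because $su\cdot vr=sr$. Conversely, let $\varphi\colon A\to A'$ be a graded isomorphism between the two algebras. Choose homogeneous $x_0\in X$ and $y_0\in Y$ with $\langle y_0,x_0\rangle=1$, and put $e=x_0\otimes y_0$. The algebra $eAe=x_0D\otimes y_0$ has no homogeneous idempotents other than $0$ and $e$.

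Write $\varphi(e)=\sum_\nu x'_\nu\otimes y'_\nu$, where the $x'_\nu$ are homogeneous and independent, and so are the $y'_\nu$. As $\varphi(e)$ is idempotent, $(\langle y'_\nu,x'_{\nu'}\rangle)$ is the identity matrix. So each summand is a homogeneous idempotent of $\varphi(e)A'\varphi(e)$, and there is only one summand. Call it $x_0'\otimes y_0'$.

Since $\varphi$ maps $Ae=X\otimes y_0$ onto $X'\otimes y_0'$, and similarly for $eA$ and $eAe$, we can define bijections by
\begin{gather*}
\varphi(x\otimes y_0)=\xi(x)\otimes y_0',\qquad \varphi(x_0\otimes y)=x_0'\otimes\eta(y),\\
\varphi(x_0c\otimes y_0)=x_0'\psi(c)\otimes y_0'\quad(c\in D).
\end{gather*}
They respect all products because $\varphi$ does. Also $\varphi=\xi\otimes\eta$, because $x\otimes y=(x\otimes y_0)(x_0\otimes y)$.

Let $s_0,r_0,s_0',r_0'$ be the degrees of $x_0,y_0,x_0',y_0'$. Then $r_0s_0=\varepsilon$, $r_0's_0'=\varepsilon'$ and $s_0r_0=s_0'r_0'$. Put $u=r_0s_0'$ and $v=r_0's_0$. Then $uv=\varepsilon$ and $vu=\varepsilon'$. The formulas $\xi(x)=\varphi(x\otimes y_0)x_0'$, $\eta(y)=y_0'\varphi(x_0\otimes y)$ and $\psi(c)=\langle y_0',\xi(x_0c)\rangle$ show that the degrees are shifted as required.
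\end{proof}

Lemma~\ref{LemmaConstruction} and Theorems~\ref{TheoremStructure} and~\ref{TheoremIso} together give Theorem~\ref{TheoremA}.

\section{The polygon of a graded-simple algebra}\label{SectionPolygon}

As $F$ is now algebraically closed, $D=\bigoplus_{g\in G_0}Fu_g$ is a twisted group algebra of a finite subgroup $G_0\subseteq G$. Let $p$ and $q$ run over representatives of the $G_0$-orbits in $S_l$ and in $S_r$. Put $\bar X=\bigoplus_pX^{(p)}$ and $\bar Y=\bigoplus_qY^{(q)}$. Then $X=\bar X\otimes_FD$ and $Y=D\otimes_F\bar Y$. Define a bilinear form $\pi$ on $\bar Y\times\bar X$ by
$$\langle y,x\rangle=\pi(y,x)u_{qp}\qquad(y\in Y^{(q)},\ x\in X^{(p)}),$$
with $\pi(y,x)=0$ if $qp\notin G_0$.

Graded submodules of $X$ and $Y$ correspond to graded subspaces of $\bar X$ and $\bar Y$. Under this correspondence rank becomes dimension, and orthogonality becomes orthogonality for $\pi$. We may view $\pi$ as a representation of a bipartite quiver, with maps $X^{(p)}\to(Y^{(q)})^*$. What follows is its Harder--Narasimhan filtration; for the closely related decompositions of partitioned matrices see~\cite{IIM}.

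An \emph{orthogonal pair} is a pair of graded subspaces $X'\subseteq\bar X$, $Y'\subseteq\bar Y$ with $\pi(Y',X')=0$. Its \emph{point} is $(\dim X',\dim Y')$. The polygon runs from $(0,\dim\bar Y)$ to $(\dim\bar X,0)$. By the last condition in the definition of a dual pair, its edges $(a_j,-b_j)$ have $a_j,b_j>0$. We number them from left to right, so that $b_1/a_1<\dots<b_k/a_k$. We call $\pi$ \emph{semistable} if the polygon is a segment, that is, if
$$\frac{\dim X'}{\dim\bar X}+\frac{\dim Y'}{\dim\bar Y}\leqslant1\quad\text{for all orthogonal pairs}.$$

\begin{lemma}\label{LemmaHN}
There are decompositions into graded subspaces $\bar X=\bigoplus_{j=1}^kX_{[j]}$ and $\bar Y=\bigoplus_{j=1}^kY_{[j]}$ with $\dim X_{[j]}=a_j$ and $\dim Y_{[j]}=b_j$ such that $\pi(Y_{[j']},X_{[j]})=0$ for $j'>j$, and such that the restriction $\pi_j$ of $\pi$ to $Y_{[j]}\times X_{[j]}$ is semistable. The $\pi_j$ are unique up to isomorphism.
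\end{lemma}
\begin{proof}
If $(X',Y')$ and $(X'',Y'')$ are orthogonal pairs, then so are
$$(X'\cap X'',\,Y'+Y'')\quad\text{and}\quad(X'+X'',\,Y'\cap Y''),$$
and the sum of the two points is unchanged. So if the first two points lie on an edge, the other two lie on that edge too. It follows that each vertex is the point of exactly one pair $(X^j,Y^j)$, $0\leqslant j\leqslant k$, and that $X^{j-1}\subseteq X^j$ and $Y^{j-1}\supseteq Y^j$.

Choose graded complements $X^j=X^{j-1}\oplus X_{[j]}$ and $Y^{j-1}=Y_{[j]}\oplus Y^j$. Then $\pi_j$ is the form induced on $Y^{j-1}/Y^j\times X^j/X^{j-1}$. An orthogonal pair $(X',Y')$ for $\pi_j$ gives the orthogonal pair $(X^{j-1}+X',Y'+Y^j)$ for $\pi$. Its point does not lie above the $j$th edge, so $\pi_j$ is semistable.
\end{proof}

We define $\delta_j$ as the dimension of the group of pairs of degree-preserving linear automorphisms of $X_{[j]}$ and $Y_{[j]}$ that preserve $\pi_j$.

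\section{Codimensions and the main steps of the proof}\label{SectionCodim}

Let $A$ be a not necessarily associative algebra of dimension $m$, and let $H\subseteq\End_F(A)$ be a unital subalgebra. A \emph{monomial} is an expression built from variables by the product of $A$ and by operators from $H$. Let $P_n$ be the span of the maps $A^n\to A$ given by multilinear monomials in $n$ variables, and put $c_n^H(A)=\dim P_n$. For a generalized $H$-action this is the usual $H$-codimension. If $A$ is graded and $H$ is spanned by the projections onto the homogeneous components, then $c_n^H(A)=c_n^{\gr}(A)$; see~\cite{G15, G18}. The algebra $A$ is \emph{$H$-simple} if $A^2\ne0$ and its only $H$-invariant ideals are $0$ and $A$.

Choose a basis $e_1,\dots,e_m$ of $A$. Let $\mathcal O=F[x_{ij}]$ be the algebra of polynomial functions of an $m\times m$ matrix $x$. The group $\GL_m$ acts on it by $(gf)(x)=f(xg)$. Let $\mathcal F\subseteq A\otimes\mathcal O$ be the span of all monomials in the generic elements $\xi_j=\sum_ie_i\otimes x_{ij}$, $1\leqslant j\leqslant m$.

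For a $\GL_m$-module $M$, let $M^+=\bigoplus_\lambda M^+_\lambda$ be the space of its highest weight vectors. Let $d_\lambda$ be the dimension of the irreducible $S_n$-module of a partition $\lambda\vdash n$. For a space $N$ graded by partitions put
$$\Sigma_n(N)=\sum_{\lambda\vdash n}d_\lambda\dim N_\lambda.$$
Only partitions with at most $m$ rows occur in $P_n$. So Schur--Weyl duality gives
\begin{equation}\label{EqSchurWeyl}
c_n^H(A)=\Sigma_n(\mathcal F^+).
\end{equation}

The proofs now proceed in three steps.

\textbf{(a)} The part of $\mathcal F$ corresponding to partitions with exactly $m$ rows is a finite module over a commutative algebra $T$ of traces (Section~\ref{SectionTraces}).

\textbf{(b)} For such a module the sum $\Sigma_n$ has exact asymptotics, and the other partitions contribute exponentially less (Section~\ref{SectionSums}).

\textbf{(c)} A suitable filtration of $A$ identifies the part of $T$ that controls the sum with the ring of functions on an orbit. This gives $d$ and $t$ (Section~\ref{SectionFiltration}). For graded-simple algebras the filtration comes from Lemma~\ref{LemmaHN} (Section~\ref{SectionFormula}).

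\section{The trace algebra}\label{SectionTraces}

We view a monomial as a rooted binary tree with an operator from $H$ at every vertex. Put $\ell_{m+1}=1$, $\ell_i=2^{\ell_{i+1}}$ for $1\leqslant i\leqslant m$, and $\ell=\ell_1$. The next lemma is a form of the known ``few long branches'' lemma; see~\cite[Lemma~2.2]{BBRY}.

\begin{lemma}\label{LemmaBranches}
The space $\mathcal F$ is spanned by the monomials that do not have $m+1$ pairwise disjoint subtrees of height at least $\ell$.
\end{lemma}
\begin{proof}
Suppose a monomial has $m+1$ such subtrees. Choose a deepest leaf in each, and number the subtrees so that the depths of these leaves do not decrease. Let $w_i$ be the subtree rooted $\ell_i$ steps above the $i$th leaf. It has height $\ell_i$, so it has between $\ell_i+1$ and $2^{\ell_i}$ leaves. Thus the $w_i$ are disjoint, their sizes strictly decrease, and the depths of their roots strictly increase.

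Alternating in $m+1$ elements of $A\otimes\mathcal O$ gives zero. Hence the monomial is a linear combination of those obtained by permuting the $w_i$ nontrivially. By the rearrangement inequality, each of these has a larger sum of depths of leaves. This sum is bounded in each degree, so the rewriting terminates.
\end{proof}

Write $\mathsf L_a$ and $\mathsf R_a$ for left and right multiplication by $a$. Let $V$ be the span of the operators $h\mathsf L_wh'$ and $h\mathsf R_wh'$, where $h,h'\in H$ and $w$ is a monomial of height less than $\ell$ in the $\xi_j$. It is a finite dimensional $\GL_m$-submodule of $\End_F(A)\otimes\mathcal O$. Let $Q$ be the unital algebra generated by $V$. The \emph{trace algebra} $T=T(A)\subseteq\mathcal O$ is the unital algebra generated by the traces of the elements of $Q$.

By the theorem of Procesi and Razmyslov on generic matrices~\cite{Procesi76, Razmyslov}, $T$ is finitely generated and $TQ$ is a finite $T$-module. Let $T_n$ be the space of $n$-linear forms on $A$ spanned by the multilinear products of such traces. As in~\eqref{EqSchurWeyl}, $\dim T_n=\Sigma_n(T^+)$.

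Let $\mathcal F^\circ$ be the sum of the irreducible submodules of $\mathcal F$ whose partitions have exactly $m$ rows.

\begin{lemma}\label{LemmaModule}
The $T$-module $T\mathcal F$ is finite, and $\mathcal F^\circ$ is a $T$-submodule of it.
\end{lemma}
\begin{proof}
Take a monomial as in Lemma~\ref{LemmaBranches}. Call a vertex \emph{tall} if its subtree has height at least $\ell$. At most $m$ tall vertices have no tall child, so at most $m-1$ have two. The other tall vertices form at most $2m-1$ paths. Each path acts on the subtree below it as an element of $Q$. After these paths are contracted, at most $m2^\ell$ leaves remain. So $\mathcal F$ is spanned by the values of finitely many $\mathcal O$-multilinear expressions at elements of $Q$. Hence $T\mathcal F$ is finite over $T$.

The space $\mathcal F^\circ$ is spanned by the values $f(\xi_1,\dots,\xi_m,\xi_{j_1},\dots,\xi_{j_s})$, where $f\in P_{m+s}$ is alternating in its first $m$ arguments. Since $m=\dim A$, for every $\theta\in Q$ we have
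$$\tr(\theta)\,f(\xi_1,\dots,\xi_m,\dots)=\sum_{j=1}^mf(\xi_1,\dots,\theta\xi_j,\dots,\xi_m,\dots)\in\mathcal F.$$
Thus $\tr(Q)\mathcal F^\circ\subseteq\mathcal F$. Every constituent of $T\otimes\mathcal F^\circ$ has $m$ rows. So $\tr(Q)\mathcal F^\circ\subseteq\mathcal F^\circ$, and hence $T\mathcal F^\circ\subseteq\mathcal F^\circ$.
\end{proof}

\begin{lemma}\label{LemmaSimple}
Let $A$ be $H$-simple. Then:
\begin{enumerate}
\item both $T$ and $\mathcal F$ have a constituent with $m$ rows;
\item an element $g\in\GL(A)$ preserves all forms in all $T_n$ if and only if it is an automorphism of $A$ commuting with $H$;
\item $c_n^H(A)\leqslant(\dim H)\,c_{n+1}^H(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Burnside's theorem, $H$ and the multiplications generate $\End_F(A)$. The words containing at least one multiplication span a nonzero ideal, so they span $\End_F(A)$. The set $\{a\mid(Ha)A=A(Ha)=0\}$ is a proper $H$-invariant ideal, so it is zero. Therefore the linear forms
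\begin{equation}\label{EqForms}
a\mapsto\tr(\mathsf L_{ha}\theta),\qquad a\mapsto\tr(\mathsf R_{ha}\theta)\qquad(h\in H,\ \theta\in\End_F(A))
\end{equation}
span $A^*$.

(1) It follows that the maps $a\mapsto\theta\mathsf L_{ha}\theta'$ and $a\mapsto\theta\mathsf R_{ha}\theta'$ span all linear maps $A\to\End_F(A)$. In particular their span contains $a\mapsto e_j^*(a)\,\mathrm{id}$. Multiply these $m$ maps, in independent arguments, and alternate the arguments. The result is $\det(a_1,\dots,a_m)\,\mathrm{id}$. Express the constants $\theta,\theta'$ by words and replace the elements of $A$ in these words by new variables. We obtain a multilinear operator word whose alternation in $m$ variables has nonzero trace. Its trace, and its value at one more variable, give the two constituents.

(2) Automorphisms commuting with $H$ preserve traces. Conversely, let $g$ preserve all the forms. Each form in~\eqref{EqForms} is a linear combination of forms $\omega(\,\cdot\,,z)$, where $z$ is a tuple of elements of $A$ and where $\omega(a,z)$, $\omega(ab,z)$ and $\omega(ha,z)$ all belong to spaces $T_n$. (Here we use $\ell\geqslant2$.) For such $\omega$,
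$$\omega((ga)(gb),gz)=\omega(ab,z)=\omega(g(ab),gz).$$
Hence $(ga)(gb)=g(ab)$. In the same way $hg=gh$.

(3) The space $HA^2$ is a nonzero $H$-invariant ideal, so $HA^2=A$. Substituting $h(a_na_{n+1})$ for the last argument, with $h$ running over a basis of $H$, embeds $P_n$ in $P_{n+1}^{\dim H}$.
\end{proof}

\section{Exact asymptotics for $H$-simple algebras}\label{SectionSums}

Let $A$ be $H$-simple and put $B=T^+$. By the theorem of Had\v ziev and Grosshans~\cite{Grosshans}, $B$ is a finitely generated algebra, and $M^+$ is a finite $B$-module for every finite $T$-module $M$ with a compatible rational $\GL_m$-action. Let $\mathcal C\subseteq\mathbb R_+^m$ be the polyhedral cone generated by the weights of $B$.

The entropy $\Ent(x)=-\sum_jx_j\log x_j$ is strictly concave. Let $\alpha$ be the point where it is maximal on $\{x\in\mathcal C\mid|x|=1\}$. By Lemma~\ref{LemmaSimple}(1), this polytope contains a point with positive coordinates. The entropy has infinite slope where a coordinate vanishes, so all $\alpha_j>0$. Put
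$$d=d(A)=e^{\Ent(\alpha)},\qquad\phi(x)=\sum_jx_j\log(d\alpha_j).$$
Then $\phi(\alpha)=0$, and the first order condition at $\alpha$ says that $\phi\geqslant0$ on $\mathcal C$. Let $L\subseteq\GL_m$ be the centralizer of $\operatorname{diag}(\alpha)$. Let $B_0\subseteq B$ be the subalgebra spanned by the weight vectors whose weights satisfy $\phi=0$.

For $\lambda\vdash n$ with at most $m$ rows, the Frobenius formula can be written as
\begin{equation}\label{EqFrobenius}
d_\lambda=d^ne^{-\phi(\lambda)}\,p_n(\lambda)\prod_{j<j'}\frac{\lambda_j-\lambda_{j'}+j'-j}{\lambda_j+j'-j},\qquad p_n(\lambda)=n!\prod_j\frac{\alpha_j^{\lambda_j}}{\lambda_j!}.
\end{equation}
The factors of the product over $j<j'$ are at most $1$. The multinomial probability satisfies $p_n(\lambda)\leqslant e^{-c\|\lambda-n\alpha\|^2/n}$ for some $c>0$. In a finite graded $B$-module, $\phi$ is bounded below on the weights, and the dimensions of the weight spaces are polynomially bounded. Hence, for every finite graded $B$-module and every $\epsilon>0$,
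\begin{equation}\label{EqTail}
\text{the $\lambda$ with $\|\lambda-n\alpha\|\geqslant\epsilon n$ contribute $O(\rho^n)$ to $\Sigma_n$, for some $\rho<d$.}
\end{equation}

\begin{lemma}\label{LemmaLaplace}
Let $\lambda^0$ be a partition with at most $m$ rows, and let $v_i\in\mathcal C$, $i\in I$, be finitely many nonzero partitions. Put $\lambda(\kappa)=\lambda^0+\sum_i\kappa_iv_i$ for $\kappa\in\mathbb Z_+^I$, and
\begin{gather*}
\sigma_n=\sum_{|\lambda(\kappa)|=n}d_{\lambda(\kappa)},\qquad I_0=\{i\mid\phi(v_i)=0\},\\
\Delta_0=\Bigl\{y\in\mathbb R_+^{I_0}\Bigm|\sum_iy_iv_i=\alpha\Bigr\}.
\end{gather*}
Let $r$ be the number of pairs $j<j'$ such that $\alpha_j=\alpha_{j'}$ and $v_{ij}>v_{ij'}$ for some $i\in I_0$.

If $\Delta_0$ is empty, then $\sigma_n=O(\rho^n)$ with $\rho<d$. Otherwise $\sigma_n=(C_n+o(1))n^td^n$, where $C_n\geqslant0$ is periodic and not identically zero, and
\begin{equation}\label{EqT}
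2t=|I_0|+\dim\Delta_0+r-\dim L.
\end{equation}
\end{lemma}
\begin{proof}
If $\Delta_0$ is empty, then $\alpha$ is not in the cone generated by the $v_i$, and the argument for~\eqref{EqTail} applies. So assume $\Delta_0\ne\varnothing$.

Write $\kappa=(\kappa',\kappa'')$, where $\kappa'$ is indexed by $I_0$. Put $\mu=\lambda(0,\kappa'')$ and $n'=n-|\mu|$. We have $\phi(\lambda(\kappa))=\phi(\mu)\geqslant c|\kappa''|-c'$ with $c>0$. So the terms with $|\kappa''|>\log^2n$ contribute $o(n^td^n)$. The same holds for the terms with $\|\lambda-n\alpha\|\geqslant\epsilon n$, where $\epsilon=\frac12\min_j\alpha_j$. We discard both kinds.

Write $v(y)=\sum_{i\in I_0}y_iv_i$. For fixed $\kappa''$, the vector $\kappa'$ runs over the nonnegative lattice points of the hyperplane $|v(\kappa')|=n'$. This hyperplane contains lattice points exactly when $n'$ is divisible by the greatest common divisor of the $|v_i|$, $i\in I_0$. Write
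$$\kappa'=n'y+\sqrt{n'}\,z,$$
where $y$ lies in the affine span of $\Delta_0$, the vector $z$ is orthogonal to the directions of this span, and $|v(z)|=0$. Then $\lambda(\kappa)=n'\alpha+\sqrt{n'}\,v(z)+\mu$. In the coordinates $(y,z)$ the mesh of the lattice tends to $0$, and the lattice has a constant times
$$(n')^{\dim\Delta_0+(|I_0|-1-\dim\Delta_0)/2}$$
points per unit volume.

Let $Z$ be the cone of those $z$ that satisfy $z_i\geqslant0$ for all coordinates $i$ vanishing identically on $\Delta_0$. It has nonempty interior in the space of the $z$, since the hyperplane contains points with all coordinates positive. For almost every fixed $(y,z)$ and large $n$, the condition $\kappa'\geqslant0$ is equivalent to $y\in\Delta_0$ and $z\in Z$.

The number of pairs $j<j'$ with $\alpha_j=\alpha_{j'}$ is $(\dim L-m)/2$. By~\eqref{EqFrobenius} and Stirling's formula, for fixed $\kappa''$ and bounded $z$,
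$$d_{\lambda(\kappa)}=d^n\,n^{(1+r-\dim L)/2}\,e^{-\phi(\mu)}\bigl(f_\mu(z)+o(1)\bigr),$$
where
$$f_\mu(z)=\mathrm{const}\cdot e^{-\frac12\sum_jv(z)_j^2/\alpha_j}\prod\bigl(v(z)_j-v(z)_{j'}\bigr)\prod(\mu_j-\mu_{j'}+j'-j).$$
The first product is over the $r$ pairs in the statement. The second is over the remaining pairs with $\alpha_j=\alpha_{j'}$. If $\alpha_j=\alpha_{j'}$ and $v_{ij}>v_{ij'}$, then the $i$th coordinate vanishes on $\Delta_0$. Hence $f_\mu>0$ in the interior of $Z$.

It remains to justify the passage to the limit. Hoffman's error bound for linear systems~\cite{Hoffman} gives
$$\sqrt{n'}\,\|z\|\leqslant\operatorname{dist}(\kappa',n'\Delta_0)\leqslant\mathrm{const}\cdot\|v(\kappa')-n'\alpha\|,$$
so $\|z\|\leqslant\mathrm{const}\cdot\|v(z)\|$ for all our terms. The vector $y$ stays bounded. By~\eqref{EqFrobenius} and Stirling's formula, the terms divided by $d^nn^{(1+r-\dim L)/2}$ are therefore at most
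$$K(1+|\kappa''|)^Ke^{-c|\kappa''|}(1+\|z\|)^Ke^{-c\|z\|^2}$$
for some constants $K,c>0$. By dominated convergence of the Riemann sums, $\sigma_n/(n^td^n)$ converges on each residue class modulo the greatest common divisor above. The limit is a positive constant times $\sum e^{-\phi(\mu)}\int_Zf_\mu$, where the sum is over the $\kappa''$ for which $n'$ is divisible by this number.
\end{proof}

\begin{proposition}\label{PropositionModule}
Let $M\ne0$ be a finite torsion-free $B$-module graded by partitions with at most $m$ rows. Then $\Sigma_n(M)=(C_n+o(1))n^td^n$, where $C_n\geqslant0$ is periodic and not identically zero. Moreover:
\begin{enumerate}
\item $t$ is the largest value of~\eqref{EqT} over the weights $v_i$ of algebraically independent families of weight vectors in $B_0$ with $\Delta_0\ne\varnothing$;
\item if $B_0$ has a nonzero element of degree $s$, then $C_{n+s}=C_n$ for all $n$.
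\end{enumerate}
\end{proposition}
\begin{proof}
Gr\"obner bases give a Stanley decomposition~\cite{SW}: the module $M$ is a finite direct sum of spaces $F[z_i\mid i\in I]\,w$, where $w$ is a weight vector and the $z_i\in B$ are algebraically independent weight vectors. Lemma~\ref{LemmaLaplace} applies to each summand. Conversely, $M$ contains such a space for every algebraically independent family $z_i$, since $M$ is torsion-free. Families in $B_0$ with $\Delta_0\ne\varnothing$ exist: by Carath\'eodory's theorem, $\alpha$ lies in the cone of some linearly independent weights, and these have $\phi=0$. This proves the asymptotic formula and~(1).

Let $\nu$ be a weight of $B_0$ with $|\nu|=s$. Then $\dim M_{\lambda+\nu}\geqslant\dim M_\lambda$. By~\eqref{EqFrobenius}, $d_{\lambda+\nu}\geqslant(1-o(1))d^sd_\lambda$ as $\lambda/n\to\alpha$: the quotient of the multinomial coefficients tends to $\prod_j\alpha_j^{-\nu_j}=d^s$, and the differences $\lambda_j-\lambda_{j'}$ do not decrease. With~\eqref{EqTail} this gives $C_{n+s}\geqslant C_n$. Equality follows from periodicity.
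\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremC}]
Apply~\eqref{EqTail} to the finite $B$-module $(T\mathcal F)^+$. Since $\alpha_m>0$, the partitions with fewer than $m$ rows contribute $O(\rho^n)$ to~\eqref{EqSchurWeyl}. Hence
$$c_n^H(A)=\Sigma_n\bigl((\mathcal F^\circ)^+\bigr)+O(\rho^n).$$
By Lemmas~\ref{LemmaModule} and~\ref{LemmaSimple}(1), $(\mathcal F^\circ)^+$ is a nonzero finite $B$-module. It is torsion-free because it lies in $A\otimes\mathcal O$. So Proposition~\ref{PropositionModule} applies. By Lemma~\ref{LemmaSimple}(3), $C_n>0$ implies $C_{n+1}>0$. Thus all $C_n$ are positive.
\end{proof}

\section{Filtrations and the polynomial factor}\label{SectionFiltration}

Suppose that $A=\bigoplus_{c>0}A(c)$ is a decomposition into $H$-invariant subspaces, indexed by positive reals, such that
\begin{equation}\label{EqFiltration}
A(c)A(c')\subseteq\bigoplus_{c''\leqslant cc'}A(c'').
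\end{equation}
Let $A_0$ be the same space with the product that keeps only the component in $A(cc')$. Let $\Gamma$ be the group of automorphisms of $A_0$ that commute with $H$ and preserve every $A(c)$.

\begin{proposition}\label{PropositionFiltration}
Suppose that $A$ and $A_0$ are $H$-simple and that $d(A_0)\geqslant\sum_cc\dim A(c)$. Then the numbers in Theorem~\ref{TheoremC} are
$$d=\sum_cc\dim A(c),\qquad t=-\tfrac12\dim\Gamma.$$
If, in addition, some left multiplication in $A_0$ has nonzero trace, then $C_n$ is constant.
\end{proposition}
\begin{proof}
Choose the basis so that $e_j\in A(\beta_j)$ with $\beta_1\geqslant\dots\geqslant\beta_m$. Put $\phi^*(x)=\sum_jx_j\log\beta_j$. Give $x_{ij}\in\mathcal O$ the \emph{row weight} $\log\beta_i$ and the \emph{column weight} $\log\beta_j$.

\emph{Step 1: the exponent.} By~\eqref{EqFiltration}, a trace evaluated at basis elements $e_{i_1},\dots,e_{i_n}$ vanishes if $\beta_{i_1}\cdots\beta_{i_n}<1$. If this product is $1$, the trace equals the corresponding trace in $A_0$. So all monomials occurring in elements of $T$ have nonnegative row weight. Taking the part of row weight $0$ is a surjective equivariant homomorphism $T\to T(A_0)$.

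A highest weight vector of weight $\lambda$ in $\mathcal O$ is a linear combination of products of minors on initial sets of columns. Each such product has row weight at most $\phi^*(\lambda)$. Hence $\phi^*\geqslant0$ on $\mathcal C$.

Gibbs' inequality says that $\Ent(x)\leqslant\log|\beta|-\phi^*(x)$ for $|x|=1$, with equality only at $x=\beta/|\beta|$. Therefore $d(A_0)\leqslant d(A)\leqslant|\beta|$. By hypothesis both are equalities. So both algebras have $\alpha=\beta/d$ and $\phi=\phi^*$, and $L=\prod_c\GL(A(c))$.

An element of $B_0$ involves only monomials of row weight $0$. It is therefore unchanged by $T\to T(A_0)$. This map is also surjective on highest weight vectors. Thus $A$ and $A_0$ have the same algebra $B_0$. By Proposition~\ref{PropositionModule}, it remains to study $B_0$, and we may assume $A=A_0$.

\emph{Step 2: restriction to $L$.} Let $P=LN$ be the block upper triangular group with Levi subgroup $L$ and unipotent radical $N$. Let $N^-$ be the opposite unipotent radical. Let $R\subseteq F[L]$ be the algebra of restrictions to $L$ of the functions in $T$, and let $R^+$ be its algebra of highest weight vectors for $L$.

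An element of $B_0$ is a combination of products of minors that each have the largest possible row weight. Such minors are invariant under left multiplication by $N^-$ and under right multiplication by $N$. Since $N^-LN$ is dense, restriction embeds $B_0$ in $R^+$.

Write $\alpha$ as a positive combination of weights of $B$. These weights have $\phi=0$. They are dominant and $\alpha$ is constant on each block of $L$, so they are constant on each block too. The product of the corresponding weight vectors is an element $f\in B_0$ such that the line $Ff$ has stabilizer exactly $P$. The restriction of $f$ to $L$ is a nonzero multiple of a character. We claim that
\begin{equation}\label{EqLocal}
B_0[f^{-1}]=R^+[f^{-1}].
\end{equation}

The local structure theorem~\cite{BLV, Knop} states that the open set $f\ne0$ of the affine $\GL_m$-variety $\Spec T$ is $P$-isomorphic to $N\times Z'$ for a closed $L$-stable subvariety $Z'$. So there is an $L$-equivariant isomorphism of algebras
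$$T[f^{-1}]\cong F[N]\otimes T[f^{-1}]^N.$$
All elements of $T[f^{-1}]$ have row weight $0$, and on block diagonal matrices row and column weights agree. Hence every element of nonzero column weight vanishes on $L$. In particular this holds for the generators of the ideal of the identity in $F[N]$, whose weights are roots outside $L$. So $R[f^{-1}]$ is the image of the part of $T[f^{-1}]^N$ of column weight $0$. Taking highest weight vectors for $L$ gives~\eqref{EqLocal}.

\emph{Step 3: the value of $t$.} Consider an algebraically independent family $z_i\in B_0$ with weights $v_i$ and $\Delta_0\ne\varnothing$. If some $y\in\Delta_0$ has $y_i>0$, then $v_i$ is constant on each block, so $z_i|_L$ is a multiple of a character. A linear relation among such $v_i$ would give a binomial relation among the $z_i$. Hence $\Delta_0$ is a point.

Let $r_0$ be the number of positive roots of $L$ that are not orthogonal to all weights of $B_0$. Then $|I_0|\leqslant\dim B_0$ and $r\leqslant r_0$, where the dimension of a ring is its Krull dimension. Both bounds are attained by a transcendence basis of weight vectors extending a family with $\Delta_0\ne\varnothing$, because the weights of such a basis span all weights of $B_0$ over $\mathbb Q$. Therefore
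$$2t=\dim B_0+r_0-\dim L.$$

By~\eqref{EqLocal}, $\dim R^+=\dim B_0$, and the number $r_0$ is the same for $R^+$ as for $B_0$. By Weyl's dimension formula, the irreducible $L$-submodules of $R$ of degree at most $n$ have dimension $O(n^{r_0})$. This order is attained after multiplying a highest weight vector by the $n$th power of one whose weight is orthogonal to none of the $r_0$ roots. Comparing Hilbert functions gives $\dim R=\dim R^++r_0$.

Two points $g,g'\in L$ give the same values on $T$ if and only if $g'g^{-1}$ preserves all forms in all $T_n$. By Lemma~\ref{LemmaSimple}(2), this means $g'g^{-1}\in\Gamma$. So $\dim R=\dim L-\dim\Gamma$, and $2t=-\dim\Gamma$.

\emph{Step 4: the constant.} If $\tr\mathsf L_a\ne0$ for some $a$, then $R$, and hence $R^+$, has a nonzero element $z$ of degree $1$. By~\eqref{EqLocal}, both $f^s$ and $zf^s$ lie in $B_0$ for some $s$. Their degrees differ by $1$, so $C_n$ is constant by Proposition~\ref{PropositionModule}(2).
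\end{proof}

\section{The graded codimensions of graded-simple algebras}\label{SectionFormula}

We return to $A=X\otimes_DY$ and the notation of Section~\ref{SectionPolygon}. Thus
\begin{equation}\label{EqFine}
A=\bigoplus_{p,g,q}X^{(p)}\otimes u_g\otimes Y^{(q)},
\end{equation}
where the summand indexed by $(p,g,q)$ is homogeneous of degree $pgq$. Let $\bar A=\bar X\otimes_F\bar Y$ be the algebra with product defined by $\pi$, graded by the rectangular band of pairs $(p,q)$. It is graded-simple by Lemma~\ref{LemmaConstruction}.

\begin{lemma}\label{LemmaRemoveGroup}
We have $d(A)\geqslant|G_0|\,d(\bar A)$.
\end{lemma}
\begin{proof}
Call a multilinear monomial \emph{fine} if each of its variables is projected to one summand of~\eqref{EqFine}. Consider a monomial in homogeneous variables of degrees $s_1,\dots,s_n$, in this order, followed by the projection onto $X^{(p_1)}\otimes D\otimes\bar Y$.

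The index $p_1$ and the degree $s_1=p_1g_1q_1$ determine $g_1$ and $q_1$. By~\eqref{EqGreen}, $s_2$ determines the $G$-orbit of $p_2$. A nonzero product requires $q_1p_2\in G_0$, and this determines $p_2$. Continuing in this way, we see that the projected monomial is a single fine monomial or zero. Every nonzero fine monomial arises in this way. So the span of the fine monomials has dimension at most a constant times $c_n^{\gr}(A)$.

Now fix the labels $g\in G_0$ of the $n$ variables, which can be done in $|G_0|^n$ ways. Different choices give functions supported on different summands of $A^{\otimes n}$. Replace every $u_g$ in the value by $1$. Each fine monomial then becomes a nonzero scalar multiple of the corresponding graded monomial of $\bar A$. So the span of the fine monomials has dimension at least $|G_0|^nc_n^{\gr}(\bar A)$.
\end{proof}

The proof of the next lemma uses a typical subspace argument of the kind familiar from spectrum estimation~\cite{KW}.

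\begin{lemma}\label{LemmaLower}
Suppose that $\pi=\pi_1\oplus\dots\oplus\pi_k$, where $\pi_j$ is semistable on $Y_{[j]}\times X_{[j]}$ with $\dim X_{[j]}=a_j$ and $\dim Y_{[j]}=b_j$. Then $d(\bar A)\geqslant\bigl(\sum_j\sqrt{a_jb_j}\bigr)^2$.
\end{lemma}
\begin{proof}
The data are defined over a countable algebraically closed field. Codimensions and semistability are unchanged by extensions of algebraically closed fields. So we may assume $F=\mathbb C$.

Let $E_X$ be the algebra of operators on $(\bar X^*)^{\otimes n}$ generated by the permutations of the factors and by the projections onto the $(X^{(p)})^*$ in each factor. Define $E_Y$ in the same way. By Schur--Weyl duality these algebras are semisimple, and both the number of irreducible constituents and their multiplicities are polynomially bounded in $n$. Let
$$W_n(\pi)=(E_X\otimes E_Y)\,\pi^{\otimes n}.$$
For $z_i=x_i\otimes y_i$, the trace of $\mathsf L_{z_1}\cdots\mathsf L_{z_s}$ is $\dim\bar Y\cdot\pi(y_1,x_2)\pi(y_2,x_3)\cdots\pi(y_s,x_1)$. Decomposing permutations into cycles, we get $W_n(\pi)\subseteq T_n(\bar A)$. By Proposition~\ref{PropositionModule} applied to $B$ itself, $d(\bar A)\geqslant\limsup\sqrt[n]{\dim W_n(\pi)}$.

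The dimension of $W_n(\pi)$ is unchanged by $\prod_p\GL(X^{(p)})\times\prod_q\GL(Y^{(q)})$, and it cannot increase when $\pi$ is replaced by a point of the orbit closure. Choose Hermitian structures for which the different homogeneous components and the different blocks are orthogonal. Write $\pi^{qp}$ for the component $X^{(p)}\to(Y^{(q)})^*$. By King's theorem~\cite[Sections~3 and~6]{King}, the orbit closure of the semistable representation $\pi_j$ contains a point that solves the moment map equations
$$\sum_q(\pi^{qp})^*\pi^{qp}=\frac{w_j}{a_j}\,\mathrm{id}\ \text{ for all }p,\qquad\sum_p\pi^{qp}(\pi^{qp})^*=\frac{w_j}{b_j}\,\mathrm{id}\ \text{ for all }q.$$
Here $w_j>0$ can be chosen freely by rescaling. Replace each $\pi_j$ by such a point, with
$$w_j=\sqrt{a_jb_j}\Big/\sum_i\sqrt{a_ib_i}.$$
Then $\pi$ is a unit vector. Let $\rho_X$ be the operator on $\bar X^*$ obtained from the reduced density operator of $\pi$ by deleting the blocks between different homogeneous components. It has the eigenvalue $w_j/a_j$ with multiplicity $a_j$, for each $j$. Let $h_X$ be the entropy of these eigenvalues, and define $h_Y$ likewise. Then
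$$h_X+h_Y=\sum_jw_j\log\frac{a_jb_j}{w_j^2}=2\log\sum_j\sqrt{a_jb_j}.$$

Fix $\epsilon>0$. Let $\Pi_X$ be the orthogonal projection onto the sum of the irreducible $E_X$-submodules of dimension at most $e^{n(h_X-2\epsilon)}$. Its rank is at most $e^{n(h_X-2\epsilon)}$ times a polynomial in $n$. It commutes with the projections in $E_X$, so
$$\|\Pi_X\pi^{\otimes n}\|^2=\tr\bigl(\Pi_X\rho_X^{\otimes n}\bigr).$$
By the law of large numbers, the eigenvalues of $\rho_X^{\otimes n}$ that exceed $e^{-n(h_X-\epsilon)}$ have sum tending to $0$. Hence this trace tends to $0$. The same holds for $\Pi_Y$. Thus $(1-\Pi_X)(1-\Pi_Y)\pi^{\otimes n}\ne0$ for large $n$. So $W_n(\pi)$ contains an irreducible $E_X\otimes E_Y$-module of dimension at least $e^{n(h_X+h_Y-4\epsilon)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremB}]
Take the decompositions of Lemma~\ref{LemmaHN} and put $\gamma_j=\sqrt{b_j/a_j}$, so that $\gamma_1<\dots<\gamma_k$. Define
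$$A(c)=\bigoplus_{\gamma_j/\gamma_{j'}=c}X_{[j]}\otimes D\otimes Y_{[j']}.$$
These subspaces are graded. Since $\pi(Y_{[j']},X_{[j]})=0$ when $\gamma_j/\gamma_{j'}<1$, condition~\eqref{EqFiltration} holds. The algebra $A_0$ is obtained by replacing $\pi$ with $\pi_1\oplus\dots\oplus\pi_k$. A semistable form has no nonzero homogeneous vector orthogonal to the whole other space. So $A_0$ is graded-simple by Lemma~\ref{LemmaConstruction}. Moreover
$$\sum_cc\dim A(c)=|G_0|\Bigl(\sum_ja_j\gamma_j\Bigr)\Bigl(\sum_j\frac{b_j}{\gamma_j}\Bigr)=|G_0|\Bigl(\sum_j\sqrt{a_jb_j}\Bigr)^2.$$
By Lemmas~\ref{LemmaRemoveGroup} and~\ref{LemmaLower}, $d(A_0)$ is at least this number. Also $A_0$ has a nonzero idempotent $e$, and $\tr\mathsf L_e\ne0$. Proposition~\ref{PropositionFiltration} now gives $c_n^{\gr}(A)\sim Cn^td^n$ with the stated value of $d$ and with $t=-\frac12\dim\Gamma$.

It remains to find $\dim\Gamma$. By Theorem~\ref{TheoremIso}, the graded automorphisms of $A_0$ are the maps $\xi\otimes\eta$. There are finitely many possible shifts $u$, since $u\in G$ must permute the finite support of $X$. There are finitely many possible $\psi$, since for given $u$ two of them differ by a character of $G_0$. So the maps with $u=\varepsilon$ and $\psi=\mathrm{id}$ form a subgroup of finite index. They are given by the pairs $(\xi,\eta)$ of graded automorphisms of $\bar X$ and $\bar Y$ that preserve $\pi_1\oplus\dots\oplus\pi_k$. The pairs acting trivially on $A_0$ are the scalar pairs $(c,c^{-1})$.

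Let $\gamma$ act on $X_{[j]}$ and on $Y_{[j]}$ as the scalar $\gamma_j$. The map $\xi\otimes\eta$ preserves all $A(c)$ if and only if it commutes with $\gamma\otimes\gamma^{-1}$. In that case $\xi\gamma\xi^{-1}$ and $\eta\gamma\eta^{-1}$ are scalar multiples of $\gamma$, and comparing eigenvalues shows that they equal $\gamma$. So the condition is that $\xi$ and $\eta$ preserve each block. Hence $\dim\Gamma=\delta_1+\dots+\delta_k-1$.
\end{proof}

\section{Examples}\label{SectionExamples}

\begin{example}
Let $S$ be a group. Then $Y$ is the dual module of $X$, the polygon is a segment, and $\delta_1=\dim A^{(e)}$. Theorem~\ref{TheoremB} gives $d=\dim A$ and $t=(1-\dim A^{(e)})/2$, in agreement with~\cite{KS, Regev}.
\end{example}

\begin{example}\label{ExampleBand}
Let $S$ be a right zero band. Then $D=F$, the space $X=F^a$ has a single homogeneous component, and the $Y^{(r)}$ are subspaces of $X^*$ that span $X^*$. We have $A/J(A)\cong M_a(F)$. The polygon is the upper boundary of the convex hull of the points
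$$\Bigl(\dim X',\ \sum_r\dim\bigl(Y^{(r)}\cap X'^\perp\bigr)\Bigr),\qquad X'\subseteq X.$$

Let $a=2$. Suppose that $n_1$ of the $Y^{(r)}$ are lines, $n_2$ are the whole plane, and the most frequent line occurs $n_0$ times. If $n_0>n_1/2$, the edges are $(1,-(n_1+n_2-n_0))$ and $(1,-(n_2+n_0))$, and $\delta_1=\delta_2=1$. Hence
$$c_n^{\gr}(A)\sim Cn^{-1/2}\Bigl(\sqrt{n_1+n_2-n_0}+\sqrt{n_2+n_0}\Bigr)^{2n}.$$
Otherwise $d=\dim A$, and $t$ equals $-\frac32$, $-\frac12$ or $0$ according as there are no lines, two distinct lines, or at least three. These values of $d$ are the ones found in~\cite[Sections~10 and~11]{GJJ}.
\end{example}

\begin{example}
Let $A$ be the contracted semigroup algebra of a finite Rees matrix semigroup over a group $G$ with regular sandwich matrix $\mathsf P$. Then $D=FG$, and the orthogonal pairs are the zero submatrices of $\mathsf P$. The number $\delta_j$ counts the connected components of the bipartite graph of the $j$th diagonal block. So $d$ and $t$ depend only on $|G|$ and on the positions of the zeros in $\mathsf P$.

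For $G=\{1,g\}$ and $\mathsf P=\left(\begin{smallmatrix}1&1\\1&g\end{smallmatrix}\right)$ we get $c_n^{\gr}(A)\sim C\,8^n$. Here $A/J(A)\cong F\oplus M_2(F)$. This quotient is not simple, as it would be for trivial subgroups, and it admits no group grading that makes it graded-simple.
\end{example}

\begin{corollary}
The graded PI-exponents of the finite dimensional semigroup graded-simple associative algebras over $F$ are exactly the numbers
$$\bigl(\sqrt{m_1}+\dots+\sqrt{m_k}\bigr)^2$$
with positive integers $k,m_1,\dots,m_k$. All of them occur for right zero bands. The exponent of $A$ equals $\dim A$ if and only if the polygon of $A$ is a segment.
\end{corollary}
\begin{proof}
By Theorem~\ref{TheoremB}, the exponent has this form with $m_j=a_jb_j\dim D$. Conversely, in Example~\ref{ExampleBand} take $X=F^k$, and let the $Y^{(r)}$ be coordinate lines, the $j$th one repeated $m_j$ times. A subspace of $X$ of dimension $i$ is annihilated by at most $k-i$ coordinate functionals. So the polygon consists of the vectors $(1,-m_j)$ arranged by slope, and the exponent is the given number.

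Finally, $\dim A=\dim D\cdot\sum_ja_j\cdot\sum_jb_j$. Distinct edges have distinct slopes, so the last statement is the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
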